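\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\bs}{\boldsymbol}
\newcommand{\gap}{\operatorname{gap}}

\title{A sharp index threshold for the reconfiguration problem of\\ integer linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconfiguration problem for an integer linear system $I$ over $\{0,\dots,d\}^n$ asks whether two given solutions are linked by a sequence of solutions in which each step changes one variable. Kimura and Suzuki classified this problem by the complexity index $Z(I)$: it is trivial for $Z(I)<1$, pseudo-polynomially solvable for $Z(I)=1$, and PSPACE-complete under any constant bound on $Z(I)$ larger than one. We prove that the transition to PSPACE-completeness occurs at $1+1/n$. For every fixed $\delta>0$, the problem is pseudo-polynomially solvable for $Z(I)\le 1+(1-\delta)/n$ and strongly PSPACE-complete for $Z(I)\le 1+(1+\delta)/n$. The diameter of the solution graph jumps from polynomial to exponential at the same place. Under any constant bound larger than one, we show that the largest diameter is $(d+1)^n$ up to a factor polynomial in $n$ and $d$; the previous lower bound was $d\cdot 2^{\Omega(\sqrt n)}$. Our main tool also completes the characterization of the matrices whose solution graphs are always connected, answering a question of Shigenobu and Kamiyama.
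\end{abstract}

\section{Introduction}

\subsection*{Reconfiguration problem}

A reconfiguration problem concerns the graph whose vertices are the solutions of a combinatorial problem and whose edges are elementary changes. The task is to decide whether two given solutions lie in the same component~\cite{Ito11}. For Boolean satisfiability (SAT), an elementary change flips one variable. Gopalan et al.~\cite{GKM09}, with a correction by Schwerdtfeger~\cite{Sch14}, proved that this problem is in P or PSPACE-complete for each constraint language.

\subsection*{Integer linear systems and complexity index}

An \emph{integer linear system} (ILS) is a triple $I=(A,\bs b,d)$ with $A=(a_{ij})\in\mathbb Q^{m\times n}$, $\bs b\in\mathbb Q^m$ and $d$ a positive integer. Put $D=\{0,\dots,d\}$. The \emph{solution graph} $G(I)$ has vertex set $\{\bs x\in D^n\mid A\bs x\ge\bs b\}$, and two solutions are adjacent if they differ in exactly one coordinate. By its \emph{diameter} we mean the largest diameter of a component. The \emph{complexity index}, defined for SAT by Boros et al.~\cite{BCH94} and for ILS by Kimura and Makino~\cite{KiM16}, is
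\begin{equation}\label{eq:index}
Z(I)=\min_{\bs\alpha\in[0,1]^n}\ \max_i\Big(\sum_{j:a_{ij}>0}\alpha_j+\sum_{j:a_{ij}<0}(1-\alpha_j)\Big).
\end{equation}
We write ILS$(\gamma)$ for the class of systems with $Z(I)\le\gamma$, and we allow $\gamma$ to depend on $n$.

Kimura and Suzuki~\cite{KiS21} proved a trichotomy for reconfiguration in ILS$(\gamma)$ with constant $\gamma$. The answer is always yes for $\gamma<1$. The problem is weakly coNP-complete and pseudo-polynomially solvable for $\gamma=1$. For $\gamma>1$ it is PSPACE-complete, and the diameter can be $\Omega(d\cdot3^{\sqrt{(\gamma-1)n/8}})$. Their reduction spends about $2/(\gamma-1)$ variables on each clause of a formula, so it also works for $\gamma=1+n^{-\beta}$ with fixed $\beta<1$. It does not cover indices closer to one.

\subsection*{Main results of the paper}

We locate the transition, including its leading constant, and sharpen both ends of the trichotomy. Let $0<\delta\le1$ be fixed. Table~\ref{tab} compares old and new bounds.
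\begin{description}
\item[(i) The always-yes matrices.] If $A$ has no forbidden pattern in the sense of Shigenobu and Kamiyama~\cite{ShK25}, then any two solutions are connected, whatever $\bs b$ is (Theorem~\ref{thm:universal}). They proved the converse and left this direction open.
\item[(ii) Pseudo-polynomial solvability up to $1+(1-\delta)/n$.] In this range the problem is solvable in time $(d+1)^{O(1/\delta)}$ times a polynomial in the input size (Theorem~\ref{thm:easy}).
\item[(iii) Strong PSPACE-completeness from $1+(1+\delta)/n$.] This is Theorem~\ref{thm:hard}. It rests on the fact that a Horn system with one extra inequality $u+v\ge d$ is already PSPACE-hard. For SAT we prove hardness at $1+(2+\delta)/n$.
\item[(iv) Almost the largest conceivable diameter.] For all $n$, $d$ and $T$, some system in ILS$(1+1/T)$ has diameter at least $(d+1)^{n-2T-41}/n^{45}$ (Theorem~\ref{thm:diam}). No solution graph has more than $(d+1)^n$ vertices.
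\end{description}

\begin{table}[htb]
\centering
\caption{Reconfiguration in ILS$(\gamma)$. Bold entries are new; the others are from~\cite{KiS21}.}\label{tab}
\begin{tabular}{lll}
\hline
$\gamma$ & reconfiguration & largest diameter\\ \hline
less than $1$ & always yes & $\Theta(n)$\\
$1$ & pseudo-polynomial, weakly coNP-complete & $\Theta(dn)$\\
$1+(1-\delta)/n$ & \textbf{pseudo-polynomial} & $\bs{O(n^2(d+1)^{18/\delta})}$\\
$1+(1+\delta)/n$ & \textbf{strongly PSPACE-complete} & $\bs{2^{\Omega(n)}}$, with $d=O(n)$\\
constant above $1$ & PSPACE-complete & $\bs{(d+1)^{n-O(1)}/n^{O(1)}}$\\ \hline
\end{tabular}
\end{table}

Results (i) and (ii) come from one structural theorem. Under a Hall-type condition on the signs of $A$, a prescribed set of variables can be driven monotonically to its optimum in each component, although the other variables may have to oscillate.

\subsection*{Related work}

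Boros et al.~\cite{BCH94} showed that satisfiability is in P for index $1+O(\log n/n)$ and NP-complete for index $1+n^{-\beta}$, $\beta<1$. Thus (iii) makes reconfiguration hard in a range where satisfiability is easy. The idea of rounding a solution of~\eqref{eq:index} after setting aside a few variables, which we use in Lemma~\ref{lem:round}, is theirs. The deficiency defined below is a fractional version of the q-Horn deletion backdoors of Gaspers et al.~\cite{GOR16}.

Monotone paths were used for Horn formulas in~\cite{GKM09} and for ILS$(1)$ in~\cite{KiS21}. Those arguments need a solution set closed under minimum or median, which ours need not be. Lemma~\ref{lem:split} adapts the chains of~\cite{KiS21}, attaching them to variables instead of clauses. Shigenobu and Kamiyama~\cite{ShK25} proved (i) when $m\le3$, $n\le2$, or $(m,n)=(4,3)$. Other restrictions are studied by Cardinal et al.~\cite{CDE18}, who prove PSPACE-completeness for 0-1 systems with a constant number of inequalities, and by Kimura~\cite{Kim25}, who treats constraint languages algebraically.

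\medskip
After the preliminaries, Section~\ref{sec:mono} proves the structural theorem and (i). Sections~\ref{sec:easy}, \ref{sec:hard} and~\ref{sec:diam} prove (ii), (iii) and (iv), and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}

\subsection{Definitions}

We call the inequalities of a system its \emph{rows}. The \emph{literals} of a variable are $x_j$ and $\bar x_j$. The set $L(R)$ of literals of a row $R$ contains $x_j$ if the coefficient of $x_j$ is positive, and $\bar x_j$ if it is negative. A system is \emph{Horn} if no row has two positive coefficients, and \emph{TVPI} if no row has three nonzero coefficients. A \emph{Boolean} variable is one bounded by a row $-x_j\ge-1$. A clause on Boolean variables is the row saying that its literals sum to at least one, with $\bar x_j=1-x_j$. SAT is the case where $d=1$ and all rows are clauses.

The substitution $x_j\mapsto d-x_j$ exchanges two literals and gives an isomorphic solution graph; we call it \emph{flipping the sign} of $x_j$. By convexity, every edge of $G(I)$ can be subdivided into \emph{unit steps}, which change a variable by one.

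\begin{definition}
A \emph{weighting} of $I$ assigns weights $w\ge0$ to the literals so that $w(L(R))\le1$ for each row $R$, and $\lambda_j:=1-w(x_j)-w(\bar x_j)\ge0$ for each $j$. Here the weight of a set is the sum of the weights of its members. The \emph{deficiency} of $w$ is $\Delta(w)=\sum_j\lambda_j$, and $\Delta(I)$ is the least deficiency of a weighting.
\end{definition}

An optimal weighting can be found by linear programming, and $\Delta(I)=0$ if and only if $Z(I)\le1$.

\subsection{Basic observations}

We quote three known facts.

\begin{lemma}\label{lem:known}
\begin{description}
\item[(a)] {\rm\cite{KiM16}} For ILS$(1)$, one can decide feasibility, and find a solution if there is one, in time polynomial in the input size and $d$.
\item[(b)] {\rm\cite{KiS21}} If $Z(I)\le1$, then $G(I)$ has diameter $O(dn)$.
\item[(c)] {\rm\cite{KiS21}} The coordinatewise median of three solutions of a TVPI system is a solution.
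\end{description}
\end{lemma}

The next two lemmas are our only uses of an index slightly above one.

\begin{lemma}\label{lem:def}
If $Z(I)\le1+\varepsilon$ with $\varepsilon\ge0$, then $\Delta(I)\le n\varepsilon$.
\end{lemma}
\begin{proof}
For $\bs\alpha$ optimal in~\eqref{eq:index}, take $w(x_j)=\alpha_j/(1+\varepsilon)$ and $w(\bar x_j)=(1-\alpha_j)/(1+\varepsilon)$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that the matrix of $I$ becomes Horn after deleting $k$ given columns. For every integer $T\ge1$ one can construct a system $I'$ with $n+kT$ variables, the same $d$, and $Z(I')\le1+1/T$, and a map $\bs s\mapsto\bs s'$ on solutions, with the following property. Solutions $\bs s,\bs t$ are connected if and only if $\bs s',\bs t'$ are, and the distance does not decrease. If $I$ is a SAT instance, so is $I'$.
\end{lemma}
\begin{proof}
Replace each of the $k$ variables $x_j$ by new variables $y_0\ge y_1\ge\dots\ge y_T$. Use $y_0$ where $x_j$ had a negative coefficient and $y_T$ where it had a positive one. In $\bs s'$, all the $y_r$ equal $s_j$. Take $\alpha=1-r/T$ for $y_r$ and $\alpha=1$ for the unreplaced variables. In~\eqref{eq:index}, the old rows then contribute at most $1$ and the new ones $1+1/T$.

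Since $y_0\ge y_T$, setting $x_j=y_0$ maps solutions of $I'$ to solutions of $I$, and adjacent ones to adjacent or equal ones. Conversely, an edge of $G(I)$ that increases $x_j$ is simulated by increasing $y_0,\dots,y_T$ in this order. Each old row contains at most one of these variables, so it is always evaluated at one of the two ends of the edge.
\end{proof}

\section{Monotone paths and the always-yes case}\label{sec:mono}

\subsection{Free sets of literals}

Let $W$ be a set of literals. A path is \emph{$W$-monotone} if it never decreases a variable with $x_j\in W$ and never increases one with $\bar x_j\in W$. Along such a path, a satisfied inequality $R$ with $L(R)\subseteq W$ stays satisfied. For a set $S$ of rows, let $\mu(W,S)$ be the number of variables having both literals in $W\cup\bigcup_{R\in S}L(R)$. We call $W$ \emph{free} for $I$ if
\[
\mu(W,S)\le|S|\qquad\text{for every set $S$ of rows of $I$.}
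\]

\begin{theorem}\label{thm:sink}
If $W$ is free for $I$, then every component $K$ of $G(I)$ has a \emph{sink}, that is, a vertex to which each vertex of $K$ has a $W$-monotone path.
\end{theorem}

\begin{proof}
We use induction on $n$. If $W=\emptyset$, in particular if $n=0$, every vertex is a sink. Otherwise, after renaming and flipping a sign, $\bar x_1\in W$. Taking $S=\emptyset$ shows that $x_1\notin W$. Let $W_0=W\setminus\{\bar x_1\}$, and let $I_h$ be the system in $n-1$ variables obtained by fixing $x_1=h$.

\begin{claim}\label{cl:down}
Let $h\ge1$, let $C$ be a component of $G(I_h)$, and let $V$ be the set of vertices of $C$ that also solve $I_{h-1}$. If $V\neq\emptyset$, then $V$ is connected, and each vertex of $C$ has a $W_0$-monotone path in $C$ to $V$.
\end{claim}
\begin{proof}
Let $R_1,\dots,R_k$ be the rows of $I$ in which $x_1$ has a positive coefficient. Let $J_i$ be $I_h$ together with the rows $R_1,\dots,R_i$ evaluated at $x_1=h-1$. Lowering $x_1$ cannot violate any other row, so the solutions of $J_k$ are the common solutions of $I_h$ and $I_{h-1}$.

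The set $W_i=W_0\cup(L(R_i)\setminus\{x_1\})$ is free for $J_{i-1}$. Indeed, given a set $S$ of rows of $J_{i-1}$, let $S'$ consist of $R_i$ and the rows of $I$ from which the members of $S$ arise. Every variable counted by $\mu(W_i,S)$ is counted by $\mu(W,S')$, and so is $x_1$. Hence
\[
\mu(W_i,S)+1\le\mu(W,S')\le|S'|\le|S|+1.
\]

We show for $i=0,\dots,k$ that $V$ lies in a single component $C_i$ of $G(J_i)$, and that each vertex of $C$ has a $W_0$-monotone path in $C$ to $C_i$. For $i=0$ take $C_0=C$. For $i\ge1$, the theorem for $n-1$ variables gives a sink $\bs z$ of $C_{i-1}$ with respect to $W_i$. The $W_i$-monotone paths from $V$ to $\bs z$ keep the added row satisfied. So $V\cup\{\bs z\}$ lies in one component $C_i$ of $G(J_i)$. Any vertex of $C$ reaches $C_{i-1}$, and then $\bs z$, by a $W_0$-monotone path.

Finally, $C_k\subseteq C$ and all vertices of $C_k$ solve $I_{h-1}$, so $C_k=V$.
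\end{proof}

Let $K_h=\{\bs x\in K\mid x_1\le h\}$, and let $h_0$ be the least value of $x_1$ on $K$. The set $K_d=K$ is connected. Suppose that $h>h_0$ and $K_h$ is connected. Its vertices with $x_1=h$ form a union of components $C$ of $G(I_h)$. Each of them has $V\ne\emptyset$, because $K_h$ is connected by unit steps and contains a vertex with $x_1<h$. By the claim, every vertex of $K_h$ has a $W$-monotone path to $K_{h-1}$.

Moreover, a unit-step path in $K_h$ with both ends in $K_{h-1}$ enters and leaves each such $C$ through $V$. Since $V$ is connected, these parts can be rerouted at level $x_1=h-1$. Thus $K_{h-1}$ is connected.

Descending in this way, we find that every vertex of $K$ has a $W$-monotone path to $K_{h_0}$, and that $K_{h_0}$ is a component of $G(I_{h_0})$. As $W_0$ is free for $I_{h_0}$, this component has a sink by induction, and that vertex is a sink of $K$.
\end{proof}

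\begin{corollary}\label{cor:add}
Let $I'$ arise from $I$ by adding a row $R$ such that $L(R)$ is free for $I$. Two solutions of $I'$ that are connected in $G(I)$ are connected in $G(I')$.
\end{corollary}
\begin{proof}
Their $L(R)$-monotone paths to a sink satisfy $R$ throughout.
\end{proof}

\begin{lemma}\label{lem:light}
If $w$ is a weighting of $I$ and $w(W)+\Delta(w)<1$, then $W$ is free.
\end{lemma}
\begin{proof}
The literals of the variables counted by $\mu(W,S)$ have total weight at least $\mu(W,S)-\Delta(w)$ and at most $w(W)+|S|$. Hence $\mu(W,S)<|S|+1$.
\end{proof}

\subsection{Matrices without forbidden patterns}

A \emph{cycle} of $A$ consists of distinct rows $i_1,\dots,i_k$ and distinct columns $j_1,\dots,j_k$, with $k\ge2$, such that $a_{i_lj_l}a_{i_{l+1}j_l}<0$ for all $l$, where $i_{k+1}=i_1$. It is a \emph{forbidden pattern}~\cite{ShK25} if each column $j_l$ vanishes in the other $k-2$ rows of the cycle. By~\cite[Theorem~1]{ShK25}, a forbidden pattern makes the solution graph disconnected for some $\bs b$. Here is the converse.

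\begin{theorem}\label{thm:universal}
If $A$ has no forbidden pattern, then for all $\bs b$ and $d$ any two solutions of $(A,\bs b,d)$ are connected.
\end{theorem}
\begin{proof}
A shortest cycle is a forbidden pattern. Otherwise, after a rotation, $a_{i_pj_1}\ne0$ for some $p\ge3$. Its sign is opposite to that of $a_{i_2j_1}$ or of $a_{i_1j_1}$. Then column $j_1$ closes a shorter cycle on the rows $i_2,\dots,i_p$ or on the rows $i_p,\dots,i_k,i_1$. So $A$ has no cycle.

Take any $k\ge1$ rows. For each column with both signs in these rows, join a row where it is positive to a row where it is negative. The resulting multigraph is a forest, so there are at most $k-1$ such columns. Hence $L(R)$ is free for any system formed by rows other than $R$. Start from the connected graph on $D^n$ and add the rows one at a time, using Corollary~\ref{cor:add}.
\end{proof}

\section{The case of $Z(I)\le1+(1-\delta)/n$}\label{sec:easy}

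Our algorithm needs only that the deficiency is bounded away from one.

\begin{theorem}\label{thm:easy}
Let $0<\delta\le1$, and suppose that $Z(I)\le1+(1-\delta)/n$ or, more generally, that $\Delta(I)\le1-\delta$. Then the reconfiguration problem is solvable in time $(d+1)^{O(1/\delta)}$ times a polynomial in the input size, and $G(I)$ has diameter $O(n^2(d+1)^{18/\delta})$.
\end{theorem}

\begin{example}
This range is larger than ILS$(1)$. For $n\ge4$, take rows with literal sets $\{\bar x_1,\bar x_2,\bar x_3\}$, $\{x_{n-1},x_n\}$, and $\{x_j,\bar x_{j+1}\}$ for $j<n$. If $\bs\alpha$ achieves $1+\varepsilon$, the two-variable rows give $\alpha_j\le\frac12+(n-j)\varepsilon$ for $j<n$, and the first row then gives $\varepsilon\ge1/(6n-10)$. This value is attained by $\alpha_j=\frac12+(n-j)\varepsilon$. So the index is $1+1/(6n-10)$.
\end{example}

\subsection{Decomposition of the variables}

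By Lemma~\ref{lem:def} it suffices to treat $\Delta(I)\le1-\delta$. Increasing $\delta$ if necessary, fix a weighting $w$ with $\Delta(w)=1-\delta$, and put $\eta=\delta/3$. Let $H$ be the set of variables that have a literal of weight at most $\eta$. After flipping signs, $w(\bar x_j)\le\eta$ for $j\in H$.

\begin{lemma}\label{lem:H}
The set $W=\{\bar x_j\mid j\in H\}$ is free for $I$.
\end{lemma}
\begin{proof}
Let $f(y)$ be $(y-\eta)/(1-2\eta)$ truncated to $[0,1]$, and put $w'=f\circ w$. A row with at most one literal of $w$-weight above $\eta$ has $w'$-weight at most $1$. Any other row has $w'$-weight at most $(1-2\eta)/(1-2\eta)=1$. Since $f(1-y)=1-f(y)$,
\[
1-w'(x_j)-w'(\bar x_j)=f(1-w(x_j))-f(w(\bar x_j))\in[0,\lambda_j/(1-2\eta)].
\]
So $w'$ is a weighting with $\Delta(w')\le(1-\delta)/(1-2\eta)<1$ and $w'(W)=0$. Apply Lemma~\ref{lem:light}.
\end{proof}

We next split the variables outside $H$ into sets $B$ and $U$. Call a row \emph{binary} if it has exactly two nonzero coefficients outside $H$ and both are in $U$.

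\begin{lemma}\label{lem:round}
In polynomial time one can find such a partition with $|B|\le18/\delta-2$, and positive weights $w^*$ on the literals of $U$ with $w^*(x_j)+w^*(\bar x_j)=1$, satisfying the following. In every row the literals of $U$ have total $w^*$-weight at most one, and less than one unless the row is binary.
\end{lemma}
\begin{proof}
Let $M=\lceil3/\eta\rceil$, and for $\theta\in[0,1)$ put
\[
g(y)=\frac{\lfloor My+\theta\rfloor+\lceil My-\theta\rceil}{2M}.
\]
This function is nondecreasing, $g(1-y)=1-g(y)$, and $|g(y)-y|<1/(2M)\le\eta/6$. The mean of $g(y)$ over $\theta$ is $y$. Hence $1-g(w(x_j))-g(w(\bar x_j))$ is a nonnegative multiple of $1/(2M)$ with mean $\lambda_j$. Let $B$ consist of those $j\notin H$ for which it is positive, and let $U$ be the rest. For some $\theta$,
\[
|B|\le2M\Delta(w)\le2(9/\delta+1)(1-\delta)\le18/\delta-2.
\]
Such a $\theta$ can be found because $B$ changes at only $O(n)$ explicit values of $\theta$.

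For every literal $\ell$ of a variable outside $H$, set $w^*(\ell)=(g(w(\ell))-\eta/2)/(1-\eta)$. This is positive, as $w(\ell)>\eta$. For $j\in U$ the two weights sum to one, so each is less than one. If a row has $k\ge3$ literals outside $H$, their total $w^*$-weight is less than
\[
\frac{1+k\eta/6-k\eta/2}{1-\eta}\le1.
\]
A binary row, with literals $\ell,\ell'$ in $U$, has $g(w(\ell))\le g(1-w(\ell'))=1-g(w(\ell'))$, and so has weight at most one. Every other row has at most one literal in $U$.
\end{proof}

\subsection{Components with the variables of $H$ fixed}

Let $I_{\bs p}$ be $I$ with $\bs x_H=\bs p$ fixed, and let $I_{\bs p,\bs q}$ be $I_{\bs p}$ with $\bs x_B=\bs q$ fixed. The binary rows of $I_{\bs p}$ form a TVPI system $T_{\bs p}$ on $U$, which does not depend on $\bs q$.

\begin{lemma}\label{lem:box}
A component $K$ of the solution graph of a TVPI system consists of all solutions in the smallest box containing $K$. Given a vertex of $K$, this box can be computed in time polynomial in the input size and $d$.
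\end{lemma}
\begin{proof}
Let $\bs x$ be a solution in the box, and let $\bs u\in K$ be nearest to $\bs x$ in the $\ell_1$ norm. Suppose that $u_j<x_j$; the case $u_j>x_j$ is symmetric. Choose $\bs v\in K$ with $v_j\ge x_j$. By Lemma~\ref{lem:known}(c), the map $\bs y\mapsto\operatorname{median}(\bs u,\bs x,\bs y)$ sends a path from $\bs u$ to $\bs v$ to a walk starting at $\bs u$. Its end lies coordinatewise between $\bs u$ and $\bs x$ and has $j$-th coordinate $x_j$. This contradicts the choice of $\bs u$. Thus $\bs x=\bs u$.

To compute the box, start with the box $X$ consisting of the given vertex. While some solution in $X$ has a unit step to a solution outside $X$, move the corresponding side of $X$ outward by one. Each test is a TVPI feasibility problem. By the first part, all solutions in $X$ lie in $K$, so $X$ stays inside the desired box. After at most $dn$ extensions no unit step leaves $X$, and then $K\subseteq X$.
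\end{proof}

Fix a solution $(\bs q^0,\bs u^0)$ of $I_{\bs p}$, and let $K$ be the component of $\bs u^0$ in $G(T_{\bs p})$. Let $K_{\bs q}$ be the set of solutions of $I_{\bs p,\bs q}$ in $K$. Define a graph $\Gamma$ on $D^B$ by joining $\bs q$ and $\bs q'$ when they differ in one coordinate and $K_{\bs q}\cap K_{\bs q'}\ne\emptyset$. Let $\Gamma_0$ be the component of $\bs q^0$ in $\Gamma$.

\begin{lemma}\label{lem:fiber}
The component of $(\bs q^0,\bs u^0)$ in $G(I_{\bs p})$ is $\{(\bs q,\bs u)\mid\bs q\in\Gamma_0,\ \bs u\in K_{\bs q}\}$. Its diameter is $O(dn(d+1)^{|B|})$.
\end{lemma}
\begin{proof}
Along a path from $(\bs q^0,\bs u^0)$, the $U$-part stays in $K$, and therefore the $B$-part stays in $\Gamma_0$.

For the converse, build $I_{\bs p,\bs q}$ from $T_{\bs p}$ by adding the non-binary rows one at a time. Throughout, $w^*$ is a weighting of deficiency zero, and the added row has weight less than one. By Lemma~\ref{lem:light} and Corollary~\ref{cor:add}, each nonempty $K_{\bs q}$ is connected, and so is a component of $G(I_{\bs p,\bs q})$. It has diameter $O(dn)$ by Lemma~\ref{lem:known}(b). Following a shortest path in $\Gamma_0$ now gives both assertions.
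\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Apply the following descent to each of the given solutions $\bs s$ and $\bs t$.
\begin{enumerate}
\item Let $\bs p$ be the $H$-part of the current solution, and let $C$ be its component in $G(I_{\bs p})$.
\item Look for $j\in H$ with $p_j\ge1$ and a vertex of $C$ that also solves $I_{\bs p-\bs e_j}$, where $\bs e_j$ is the unit vector. If they exist, move to that vertex, lower $x_j$ by one, and return to step~1. Otherwise stop.
\end{enumerate}
After at most $dn$ moves each, we obtain solutions $\bs s^*$ and $\bs t^*$. Answer yes exactly when they have the same $H$-part $\bs p$ and are connected in $G(I_{\bs p})$.

A yes answer is clearly right. Suppose that $\bs s$ and $\bs t$ are connected. By Lemma~\ref{lem:H} and Theorem~\ref{thm:sink}, $\bs s^*$ and $\bs t^*$ have paths to a common vertex along which no variable of $H$ increases. None decreases either, since the first decrease would have been found in step~2. So the answer is yes.

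For the running time, describe $C$ by Lemma~\ref{lem:fiber} and $K$ by Lemma~\ref{lem:box}. Testing an edge of $\Gamma$, or performing step~2 for given $j$ and $\bs q\in\Gamma_0$, is then a feasibility problem on $U$. Its rows are bounds on single variables and rows of $I$ with the variables outside $U$ fixed. The weights $w^*$ show that its index is at most one, so Lemma~\ref{lem:known}(a) applies. Each round needs $O(dn(d+1)^{|B|})$ such tests.

The path obtained consists of at most $2dn$ steps in $H$ and at most $2dn+1$ paths inside graphs $G(I_{\bs p})$. By Lemma~\ref{lem:fiber}, its length can be taken to be $O(d^2n^2(d+1)^{|B|})$, and $|B|+2\le18/\delta$.
\end{proof}

\section{The case of $Z(I)\le1+(1+\delta)/n$}\label{sec:hard}

The leading constant in Theorem~\ref{thm:easy} cannot be raised.

\begin{theorem}\label{thm:hard}
Fix $\delta>0$. The reconfiguration problem is PSPACE-complete for each of the following classes:
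\begin{description}
\item[(a)] systems with $Z(I)\le1+(1+\delta)/n$ in which all numbers, including $d$, are integers of absolute value $O(n)$;
\item[(b)] SAT instances with $Z(I)\le1+(2+\delta)/n$.
\end{description}
For infinitely many $n$, both classes contain instances with $O(n)$ rows and diameter $2^{\Omega(n)}$.
\end{theorem}

We first evaluate a quantified formula by a token that moves on a path and selects a Horn formula at each position. We then drive the token with a single non-Horn row.

\subsection{A token on a path}

Let $\Phi=Q_Nz_N\cdots Q_1z_1\,\psi$ be a quantified Boolean formula with $\psi$ in conjunctive normal form. Deciding its truth is PSPACE-complete~\cite{StM73}. For an assignment $\bs a$ to $z_N,\dots,z_{k+1}$, let $\Phi_k(\bs a)$ be $Q_kz_k\cdots Q_1z_1\,\psi$ with $\bs a$ substituted.

Put $h=N+1$. The \emph{positions} are $-h,\dots,h$. We use Boolean variables $p_k,q_k,r_k$ and twins $p'_k,q'_k,r'_k$ for $1\le k\le N$, together with $o_0,\dots,o_N$. The variables $p_k$ and $q_k$ stand for $z_k=1$ and $z_k=0$, and $o_k$ records that $\Phi_k$ is false. For each position $i$, the Horn formula $F_i$ imposes the following for all $k$.
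\begin{description}
\item[(A)] $p_k=p'_k$ if $-k\le i<k$; \ $q_k=q'_k$ if $-k<i\le k$; \ $r_k=r'_k$ if $|i|\le k$.
\item[(B)] $p_k=1$ if $i<-k$; \ $q_k=1$ if $i>k$.
\item[(C)] Only if $i=0$: the clauses $\bar p_k\vee\bar q_k$ and $\bar o_N$, and the implications
\[
\begin{array}{ll}
\bigwedge_{z_j\in C}q_j\wedge\bigwedge_{\bar z_j\in C}p_j\to o_0&\text{for each clause $C$ of $\psi$},\\[2pt]
o_{k-1}\to o_k&\text{if }Q_k=\forall,\\[2pt]
p_k\wedge o_{k-1}\to r_k\quad\text{and}\quad q_k\wedge r_k\wedge o_{k-1}\to o_k&\text{if }Q_k=\exists.
\end{array}
\]
\end{description}
A \emph{state} is a pair $(i,\bs x)$ with $\bs x$ satisfying $F_i$. A step between states either changes one variable or changes $i$ by one. A variable cannot change at a position where (A) ties it to its twin. The state $\sigma$ has position $-h$ and $p_k=p'_k=1$ for all $k$. The state $\tau$ has position $h$ and $q_k=q'_k=1$ for all $k$. All other variables are zero in both.

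\begin{lemma}\label{lem:token}
There is a walk from $\sigma$ to $\tau$ if and only if $\Phi$ is true. Every such walk has length at least $2^N$.
\end{lemma}
\begin{proof}
A \emph{$k$-crossing} is a walk from position $-k-1$ to position $k+1$ whose inner states have positions in $[-k,k]$. Every walk from $\sigma$ to $\tau$ contains an $N$-crossing.

Consider a $k$-crossing with $k\ge1$. By (A) and (B), $p_k=1$ up to its first visit to $k$, $q_k=1$ from its last visit to $-k$ onward, and $r_k$ is constant. So the first $(k-1)$-crossing inside it has $p_k=1$ throughout, and the last has $q_k=1$ throughout. Both visit position $0$, where $\bar p_k\vee\bar q_k$ holds. Hence they are different subwalks and have disjoint interiors. By induction, a $k$-crossing visits position $0$ at least $2^k$ times.

Say that a $k$-crossing \emph{follows} $\bs a$ if, for each $j>k$, it has $p_j=1$ throughout when $a_j=1$, and $q_j=1$ throughout when $a_j=0$. We claim that if it follows $\bs a$ and $\Phi_k(\bs a)$ is false, then $o_k=1$ in one of its states at position $0$. For $k=0$ this is forced by a clause of $\psi$ that $\bs a$ violates. For $k\ge1$, the first and last $(k-1)$-crossings follow $(\bs a,1)$ and $(\bs a,0)$, respectively. If $Q_k=\forall$, induction applies to one of them, and $o_{k-1}\to o_k$ gives the claim. If $Q_k=\exists$, it applies to both. The first forces $r_k=1$, and since $r_k$ is constant, the last forces $o_k=1$. As $F_0$ contains $\bar o_N$, an $N$-crossing exists only if $\Phi$ is true.

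Now let $\Phi$ be true. The \emph{context} of an assignment $\bs a$ to $z_N,\dots,z_{k+1}$ consists of the following values. For $j\ge k$, set $o_j=1$ exactly when $\Phi_j(a_N,\dots,a_{j+1})$ is false. For $j>k$, set $p_j=p'_j=a_j$ and $q_j=q'_j=1-a_j$, and set $r_j=r'_j=1$ exactly when $\Phi_{j-1}(a_N,\dots,a_{j+1},1)$ is false.

By induction on $k$ we construct a walk $P(\bs a)$ from position $-k-1$ to position $k+1$ that stays in $[-k-1,k+1]$ and keeps the context fixed. It starts with $p_j=p'_j=1$ for $j\le k$ and ends with $q_j=q'_j=1$ for $j\le k$. At each end, the remaining variables are zero.

For $k=0$, the context assigns all variables and satisfies $F_{-1}$, $F_0$ and $F_1$, so we just move the token. For $k\ge1$, proceed as follows.
\begin{enumerate}
\item At $-k-1$, set $r_k,r'_k,o_{k-1}$ as in the context of $(\bs a,1)$. Move to $-k$ and traverse $P(\bs a,1)$.
\item At $k$, lower $p_k$ and $p'_k$. Traverse $P(\bs a,1)$ backward with these two variables zero. This is allowed, since at positions in $[-k,k]$ they occur positively only in (A).
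\item At $-k$, raise $q_k$ and $q'_k$, and set $o_{k-1}$ as in the context of $(\bs a,0)$. Traverse $P(\bs a,0)$.
\item Move to $k+1$ and reset $r_k,r'_k,o_{k-1}$ to zero.
\end{enumerate}
For $k=N$ the context is just $o_N=0$, and the walk joins $\sigma$ to $\tau$.
\end{proof}

\subsection{Horn systems with one extra inequality}

\begin{proposition}\label{prop:one}
From $\Phi$ one can construct in polynomial time instances of the reconfiguration problem with $O(N)$ variables, of each of the following forms:
\begin{description}
\item[(a)] a Horn system with integer data of absolute value $O(N)$ and $d=2h$, plus one row $u+v\ge d$;
\item[(b)] a Horn formula plus one clause $c_0\vee c_1\vee c_2$.
\end{description}
In each, the two solutions are connected if and only if $\Phi$ is true, and then their distance is at least $2^N/d$.
\end{proposition}
\begin{proof}
Both constructions have a Boolean variable $\pi_i$ for each position, and the clause $\bar\pi_i\vee C$ for each clause $C$ of $F_i$. We represent each state by a solution, and take the representatives of $\sigma$ and $\tau$ as the two given solutions. By Lemma~\ref{lem:token}, it suffices to simulate each move of the token and to turn each unit-step path between these solutions into a walk from $\sigma$ to $\tau$ that is no longer.

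(a) Add variables $u,v\in D$, Boolean variables $l_i,m_i$, the row $u+v\ge d$, and for each position $i$ the rows
\[
(d+1)l_i-u\ge1-h-i,\qquad(d+1)m_i-v\ge1-h+i,\qquad l_i\wedge m_i\to\pi_i.
\]
The first says that $u\ge h+i$ implies $l_i=1$, and the second that $v\ge h-i$ implies $m_i=1$. Represent position $i$ by $u=h+i$ and $v=h-i$, with $l_j=1$ just for $j\le i$, $m_j=1$ just for $j\ge i$, and $\pi_j=1$ just for $j=i$. To move from $i$ to $i+1$, raise $\pi_{i+1},l_{i+1},u$ and then lower $v,m_i,\pi_i$, each by one and in this order.

Conversely, any solution with $u=h+i$ has $v\ge h-i$, hence $\pi_i=1$. So $(u-h,\bs x)$ is always a state, and unit-step paths map to walks.

(b) Add Boolean variables $\pi'_i$ and $c_0,c_1,c_2$, and read the subscript of $c$ modulo $3$. Impose $c_0\vee c_1\vee c_2$ and, for each position $i$,
\[
c_i\wedge\pi_i\to\pi'_i,\qquad c_i\wedge\pi'_i\to\pi_i,\qquad c_i\wedge\pi_i\wedge c_j\to\pi_j\quad(j=i\pm1),
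\]
where $\pi_{-h-1}$ and $\pi_{h+1}$ mean false. Represent position $i$ by $c_i=\pi_i=\pi'_i=1$, with all other variables of these three kinds zero. To move to $j=i\pm1$, raise $\pi_j,\pi'_j,c_j$ and then lower $c_i,\pi_i,\pi'_i$, in this order.

Conversely, along a path we maintain a position $i$ with $c_i=\pi_i=1$, starting at $-h$. While $c_i=1$, the variable $\pi_i$ is tied to $\pi'_i$ and cannot change. If a step lowers $c_i$, then $c_j=1$ before and after it for some $j=i\pm1$. The third implication shows that $j$ is a position and $\pi_j=1$, and we pass to $j$. This gives a walk. It ends at $\tau$, because only $\pi_h$ among the $\pi_i$ equals one in the last solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A path can be guessed in polynomial space, so the problem is in PSPACE by Savitch's theorem. Take an instance from Proposition~\ref{prop:one}, with $n_0$ variables. It becomes Horn after deleting $k=1$ column in case (a), and $k=2$ columns in case (b). Apply Lemma~\ref{lem:split} with $T=\lceil n_0/\delta\rceil$. Then $n=n_0+kT\le(k+\delta)T$, so the index is at most $1+1/T\le1+(k+\delta)/n$. For the last assertion, let $\psi$ have no clauses and note that $n=O(N)$.
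\end{proof}

\section{The diameter in the case of $Z(I)>1$}\label{sec:diam}

Under a constant bound on the index, a shortest path can be almost as long as the number of points of $D^n$.

\begin{theorem}\label{thm:diam}
For all positive integers $n,d,T$, there is a system $I$ on $D^n$ with $Z(I)\le1+1/T$ such that $G(I)$ has diameter at least $(d+1)^{n-2T-41}/n^{45}$.
\end{theorem}

Tying each variable to a twin would halve the exponent, so we freeze vectors by another method. For $J\subseteq\{1,\dots,n\}$ and $\bs z\in D^J$, the \emph{signature} of $\bs z$ is
\[
\Big(\sum z_j,\ \sum jz_j,\ \sum j^2z_j,\ \sum z_j^2\Big).
\]
For a given $J$ there are at most $n^7(d+1)^5$ signatures. For $\bs a\in D^J$ and $k\in J$, put
\[
\Lambda_{\bs a,k}(\bs z)=\sum_{j\in J}\big(1-2(j-k)^2\big)(z_j-a_j),\qquad
\gap_{\bs a}(\bs z)=\sum_{j\in J}a_j(a_j-z_j).
\]
In $\Lambda_{\bs a,k}$ the coefficient of $z_k$ is positive and all others are negative. In $\gap_{\bs a}$ none is positive. Part (b) of the next lemma is the sphere argument familiar from Behrend's construction~\cite{Beh46}.

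\begin{lemma}\label{lem:lock}
Let $|J|\ge2$, and let $\bs z$ and $\bs a$ have the same signature.
\begin{description}
\item[(a)] All $\Lambda_{\bs a,k}$ vanish at $\bs z$. After any change of one coordinate of $\bs z$, one of them is negative.
\item[(b)] $\gap_{\bs a}(\bs z)=0$ if $\bs z=\bs a$, and $\gap_{\bs a}(\bs z)\ge1$ otherwise.
\end{description}
\end{lemma}
\begin{proof}
The coefficients of $\Lambda_{\bs a,k}$ are quadratic in $j$, so its value depends only on the signature. Lowering $z_j$ decreases $\Lambda_{\bs a,j}$, and raising $z_j$ decreases $\Lambda_{\bs a,k}$ for $k\ne j$. For (b), the integer $\gap_{\bs a}(\bs z)$ equals $\|\bs z-\bs a\|_2^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Put $K=11+\lceil15\log_{d+1}n\rceil$ and $N=n-2T-3K-3$. The claimed bound is less than $(d+1)^{N-2}$. It is trivial if $N\le2$, so let $N\ge3$.

\smallskip\noindent\emph{Stages.}
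List $D^N$ as $\bs v^0,\dots,\bs v^M$, with $M=(d+1)^N-1$, so that $\bs v^{t-1}$ and $\bs v^t$ differ in a single coordinate $i_t$. The reflected Gray code is such a list. For $1\le t\le M$, let $\bs a^t$ be their common restriction to the other coordinates. The \emph{tag} of $t$ consists of $i_t$, the value $v^t_{i_t}$, and the signature of $\bs a^t$. The tag and $\bs a^t$ together determine $\bs v^t$, and hence $t$.

There are at most $n^8(d+1)^6$ tags. Some signature class in $D^K$ has at least $(d+1)^{K-5}/n^7\ge n^8(d+1)^6$ members. Encode the tags injectively by members of this class, and let $\bs f^t$ encode the tag of $t$.

The variables are $\bs x\in D^N$, three registers $\bs y^0,\bs y^1,\bs y^2\in D^K$, and three Boolean switches $c_0,c_1,c_2$. Indices of registers and switches are read modulo $3$. A vector is \emph{at stage $t$} if $c_t=1$, $\bs y^t=\bs f^t$, and $\bs x$ agrees with $\bs a^t$ outside coordinate $i_t$.

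\smallskip\noindent\emph{The rows.}
Let $Q$ be an integer exceeding the absolute values of all the functions $\Lambda$ and $\gap$ on their domains. Set
\[
e_t=Q(1-c_t)+\gap_{\bs f^t}(\bs y^t),\qquad E_t=Qe_t+\gap_{\bs a^t}(\bs x),
\]
where functions with subscript $\bs a^t$ ignore $x_{i_t}$. Impose $c_0+c_1+c_2\ge1$ and, for every $t$, the following rows.
\begin{enumerate}
\item[(1)] $\Lambda_{\bs f^t,k}(\bs y^t)+Q(1-c_t)\ge0$ for all $k$.
\item[(2)] $\Lambda_{\bs a^t,k}(\bs x)+Qe_t\ge0$ for all $k\ne i_t$.
\item[(3)] For $t'=t\pm1$ in $\{1,\dots,M\}$, the rows $\pm(z-\zeta)+d(E_t+1-c_{t'})\ge0$. Here $z$ ranges over the coordinates of $\bs y^{t'}$ and over $x_{i_t}$, and $\zeta$ is the corresponding coordinate of $\bs f^{t'}$ or of $\bs v^{\min(t,t')}$.
\item[(4)] For $t'=t\pm1$ outside $\{1,\dots,M\}$, the row $E_t+1-c_{t'}\ge1$.
\end{enumerate}
Since $e_t$ and $E_t$ have no positive coefficients, rows (1)--(4) are Horn.

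\smallskip\noindent\emph{A path through all stages.}
A vector has \emph{type $\{t\}$} if it is at stage $t$ and the other two switches are zero. It has \emph{type $\{t,t+1\}$} if it is at both stages, $\bs x=\bs v^t$, and the third switch is zero. We check that a vector of either kind of type $S$ satisfies the rows of an arbitrary index $t$.

If $c_t=0$, then $e_t\ge1$ and $E_t\ge1$, and (1)--(4) hold by the choice of $Q$. If $c_t=1$, let $r\in S$ be congruent to $t$ modulo $3$. Then (1) holds by Lemma~\ref{lem:lock}(a). If $r$ and $t$ have different tags, then $e_t\ge1$ and $E_t\ge1$, so (2)--(4) hold. If they have the same tag, then $e_t=0$ and (2) holds by Lemma~\ref{lem:lock}(a). In this last case $E_t=0$ if $r=t$, and $E_t\ge1$ otherwise. So (3) and (4) need checking only when $t\in S$ and $c_{t'}=1$. But then $S=\{t,t'\}$, so $1\le t'\le M$ and $z=\zeta$.

From a vector of type $\{t\}$ with $t<M$, we may set $x_{i_t}=v^t_{i_t}$ and $\bs y^{t+1}=\bs f^{t+1}$ coordinate by coordinate without changing the type. Raising $c_{t+1}$ and then lowering $c_t$ leads to type $\{t+1\}$. So a solution of type $\{1\}$ is connected to one of type $\{M\}$.

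\smallskip\noindent\emph{No shortcuts.}
Consider an edge leaving a solution at stage $t$. By Lemma~\ref{lem:lock}(a) and rows (1) and (2), it changes neither $\bs y^t$ nor a coordinate of $\bs x$ other than $i_t$. Thus it preserves stage $t$ unless it lowers $c_t$. If it does, then $c_{t'}=1$ at both ends for some $t'=t\pm1$, and $E_t+1-c_{t'}=0$ before the step. Row (4) gives $1\le t'\le M$, and (3) gives $\bs y^{t'}=\bs f^{t'}$ and $\bs x=\bs v^{\min(t,t')}$. So the new solution is at stage $t'$.

A vector of type $\{M\}$ is at no stage other than $M$, because the tag and $\bs a^t$ determine $t$. Our two solutions therefore have distance at least $M-1\ge(d+1)^{N-2}$. Deleting the columns of $c_1$ and $c_2$ leaves a Horn matrix, so Lemma~\ref{lem:split} gives the required system on $N+3K+3+2T=n$ variables.
\end{proof}

\section{Conclusion}\label{sec:concl}

Reconfiguration of integer linear systems passes from pseudo-polynomial solvability to strong PSPACE-completeness at index $1+1/n$, and the diameter becomes exponential there. Three questions are not settled here. For SAT, our bounds place the threshold between $1+1/n$ and $1+2/n$, without determining the constant. We do not know whether the exponent in Theorem~\ref{thm:easy} must grow as $\delta\to0$. Finally, Theorem~\ref{thm:diam} uses exponentially many rows; with polynomially many, we have proved only the lower bound $2^{\Omega(n)}$.

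\end{document}
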